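\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\divop}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{L^\infty_\xi\mathcal{M}_\zeta\cap L^\infty_\zeta\mathcal{M}_\xi}
\newcommand{\step}[1]{\medskip\noindent$\diamond$ \emph{#1}}

\title[A short proof of the non-exchangeable mean-field limit]
{A short proof of the mean-field limit for non-exchangeable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jabin, Poyato and Soler proved that agents interacting through small weights with
bounded row and column sums are described, along a subsequence, by a Vlasov
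equation on an extended graphon. This paper gives an elementary and self-contained
proof of their theorem. The agents are sorted according to the whole time evolution
of their laws. By Helly's selection theorem the sorted laws converge pointwise, and
this is enough to pass to the limit directly in the equation. No hierarchy of
observables, stability estimate or well-posedness theory for the limit is needed.
The interaction kernel is only assumed to be bounded and Lipschitz.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction. Agents on sparse weighted graphs}

The subject of this article is the behavior, for large $N$, of the system
\begin{equation}\label{system}
\frac{dX_i}{dt}=\sum_{j=1}^N w_{ij}\,K(X_i-X_j),\qquad X_i(0)=X_i^0,
\qquad i=1,\dots,N.
\end{equation}
Here $X_i(t)\in\R^d$ is the state of agent $i$, and the deterministic weight
$w_{ij}=w_{ij}^N\in\R$ measures how strongly agent $j$ acts on agent $i$. The
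weights may be sparse, non-symmetric and of either sign. We ask that, for a constant
$C$ independent of $N$,
\begin{equation}\label{sums}
\max_{i}\sum_{j=1}^N|w_{ij}|\le C,\qquad \max_{j}\sum_{i=1}^N|w_{ij}|\le C,
\end{equation}
and that
\begin{equation}\label{small}
\varepsilon_N:=\max_{i,j}|w_{ij}|\to0\qquad\text{as }N\to\infty.
\end{equation}
Jabin, Poyato and Soler \cite{JPS} showed that no other information on the network
is needed to obtain a mean-field limit. In the limit the index $i$ becomes a label
$\xi\in[0,1]$, and the density $f(t,\cdot,\xi)$ of the agents with label $\xi$ obeys
\begin{equation}\label{vlasov}
\partial_t f(t,x,\xi)+\divop_x\left(f(t,x,\xi)\int_0^1 w(\xi,d\zeta)
\int_{\R^d}K(x-y)\,f(t,y,\zeta)\,dy\right)=0
\end{equation}
for a measure-valued kernel $w$, which they call an extended graphon. Our purpose is
to prove their theorem by a direct compactness argument.

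\subsection{Mean-field limits through graph limits}
For $w_{ij}=1/N$ and Lipschitz $K$ the limit is classical \cite{BH,Do,Sz}. For
weights of size $O(1/N)$, one combines a stability estimate for \eqref{vlasov} with
the convergence of the graphs to a graphon \cite{LS}; see \cite{BCN,CM,KM}. The same
scheme covers some sparse graphs, provided that they are assumed to converge in a
suitable sense \cite{GK,KX}. Under \eqref{sums} alone, what is readily available is
weak-$*$ compactness of the weights, which is too weak for these stability estimates.

A different approach is action convergence \cite{BS}, recently extended to nonlinear
dynamics with states in a compact set by Sclosa and Tanzi \cite{ST}. It produces a
limiting dynamics on a probability space, which is built from a countable family of
functions closed under the operators and under products.

\subsection{The use of tree hierarchies}
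The proof in \cite{JPS} first replaces the agents by independent ones (see
\cite{LYZ} for sharp estimates on this step for diffusions). Most of the work comes
afterwards. The laws and the weights are combined into observables indexed by trees,
which solve an infinite linear hierarchy. Stability is proved for this hierarchy with
an artificial viscosity, and the viscosity is then removed. The limits of the initial
observables are represented by a pair $(w,f^0)$, by means of an algebra of transforms
and a regularity lemma. Finally, \eqref{vlasov} is solved for this pair by a fixed
point argument. The later extensions of the theorem that we know of \cite{GR,JZ,Ry}
also rest on tree observables, as does the related work \cite{Zh} on dense graphs.

\subsection{The result and its new proof}
We prove the following statement, whose terms are defined in Section~\ref{sec:defs}.
It is \cite[Theorem 1.1]{JPS}, without the hypothesis $K\in W^{1,1}$ made there.

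\begin{theo}\label{main}
Let $K\in W^{1,\infty}(\R^d;\R^d)$, and let $(X_i)_{1\le i\le N}$ solve
\eqref{system} with weights satisfying \eqref{sums}--\eqref{small}. Suppose that for
each $N$ the $X_i^0$ are independent, with densities $f_i^0$, and that
\[
\sup_N\max_i\E|X_i^0|^2<\infty,\qquad
\sup_N\max_i\|f_i^0\|_{W^{1,1}\cap W^{1,\infty}(\R^d)}<\infty.
\]
Then there are $w\in\W$, a weak solution $f$ of \eqref{vlasov} on $[0,\infty)$ and a
subsequence of $N$ such that, for every $T>0$,
\[
f\in L^\infty\big([0,T]\times[0,1];\,W^{1,1}\cap W^{1,\infty}(\R^d)\big)
\]
and the empirical measures $\mu_N(t)=\frac1N\sum_i\delta_{X_i(t)}$ satisfy, along
the subsequence,
\[
\sup_{0\le t\le T}\E\,W_1\left(\int_0^1f(t,\cdot,\xi)\,d\xi,\ \mu_N(t)\right)\to0.
\]
\end{theo}

The obstacle to a direct passage to the limit in \eqref{vlasov} is that the laws of
the agents may oscillate in the index $i$. But neither the hypotheses nor $\mu_N$
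depend on how the agents are numbered, and we may choose the numbering \emph{after}
solving the dynamics. We choose it so that agents whose laws have similar histories
are next to each other. The laws then converge strongly in $\xi$, and weak-$*$
convergence of the weights is sufficient.

Several ingredients have precedents. The coupling in Proposition~\ref{coupling} is
Sznitman's \cite{Sz}, in the weighted form of \cite[Section 3]{JPS}. Replacing a
fixed point by a time delay is Tonelli's classical device. Gaining compactness by
relabelling is a basic idea of graph limit theory \cite{LS}. Closest to our argument,
\cite[Section 5.6]{JPS} deduces from the regularity lemma of that paper that the laws
converge strongly after measure-preserving rearrangements, and
Lemma~\ref{weakstrong} below is a variant of \cite[Lemma 4.7]{JPS}. There these facts
are part of the analysis of the tree observables. Our contribution is to observe that
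they make the observables unnecessary, and to obtain the strong convergence in a few
lines by sorting. The sorting lemma is a version for permutations of Skorokhod's
representation theorem, and the reduction of that theorem to the Cantor set is known;
see \cite{BK}.

No result of \cite{JPS} is used below. Conversely, we do not recover the separate
results of \cite{JPS} on the hierarchy, such as its stability estimate and the
resulting criterion for convergence of the whole sequence.

\section{Notations, basic definitions and sketch of the proof}\label{sec:defs}

\subsection{Notations}
On $W^{1,1}\cap W^{1,\infty}(\R^d)$ we use the norm
\[
\|g\|_*=\|g\|_{L^1}+\|g\|_{L^\infty}+\|\nabla g\|_{L^1}+\|\nabla g\|_{L^\infty}.
\]
Elements of $W^{1,\infty}$ are identified with their Lipschitz representatives, and
matrices carry the operator norm. We fix $L$ and $M$ such that $K$ is bounded by $L$
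and $L$-Lipschitz, and such that $\E|X_i^0|^2\le M^2$ and $\|f_i^0\|_*\le M$ for all
$i$ and $N$. We set $B=CL$. Convolutions act on $x$ only. The Wasserstein distance is
used in its dual form
\[
W_1(\mu,\nu)=\sup_{\phi\in\mathcal L}\int\phi\,d(\mu-\nu),\qquad
\mathcal L=\{\phi:\R^d\to\R\ \text{$1$-Lipschitz},\ \phi(0)=0\}.
\]
In particular $W_1(g,h)\le\int|x|\,|g-h|\,dx$ for densities $g,h$. Finally,
$I_1^N,\dots,I_N^N$ is the partition of $[0,1]$ into the intervals
$[\frac{i-1}N,\frac iN)$, with the point $1$ added to the last one.

\subsection{Extended graphons and weak solutions}

\begin{defi}
An \emph{extended graphon of norm at most $C$} is a finite signed Borel measure $w$
on $[0,1]^2$ such that both marginals of $|w|$ are at most $C$ times Lebesgue measure.
\end{defi}

By disintegration, this means that $w=w(\xi,d\zeta)\,d\xi=w(d\xi,\zeta)\,d\zeta$ for
two Borel families of signed measures of total variation at most $C$. These measures
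therefore form exactly the ball of radius $C$ in the space $\W$ of \cite{JPS}. For a
bounded Borel function $\phi$, the bound on the second marginal gives
\[
\int_0^1\left|\int_0^1\phi(\zeta)\,w(\xi,d\zeta)\right|d\xi\le C\,\|\phi\|_{L^1}.
\]
So, up to a null set of $\xi$, the inner integral depends only on the Lebesgue class
of $\phi$. It agrees with the operator that \cite{JPS} obtains by extension from
continuous $\phi$.

\begin{defi}
Let $f$ be a Borel function on $[0,\infty)\times\R^d\times[0,1]$ such that every
$f(t,\cdot,\xi)$ is a probability density, and put
$\mathcal V_f(t,x,\xi)=\int_0^1(K*f)(t,x,\zeta)\,w(\xi,d\zeta)$. We call $f$ a
\emph{weak solution} of \eqref{vlasov} if
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^d}\int_0^1
f\,\big(\partial_t\varphi+\mathcal V_f\cdot\nabla_x\varphi\big)\,d\xi\,dx\,dt
+\int_{\R^d}\int_0^1(f\varphi)(0,x,\xi)\,d\xi\,dx=0
\end{equation}
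for all $\varphi\in C^1_c([0,\infty)\times\R^d\times[0,1])$.
\end{defi}

As in \cite{JPS}, vector-valued $L^\infty$ spaces are understood in the weak sense:
the regularity in Theorem~\ref{main} means that $f$ is measurable and that
$\|f(t,\cdot,\xi)\|_*$ is bounded on $[0,T]\times[0,1]$.

\subsection{Sketch of the proof}
The argument has three steps.

\step{Step 1: Independent agents.} In Section~\ref{sec:independence} we replace the
$X_i$ by independent processes $\bar X_i$, whose densities $\bar f_i(t,x)$ obey
bounds that are uniform in $i$ and $N$.

\step{Step 2: Sorting.} These bounds place all the functions $\bar f_i$ in one
compact metric space. In Section~\ref{sec:compactness} we show that points of such a
space can be ordered so that the associated step functions on $[0,1]$ converge
pointwise along a subsequence.

\step{Step 3: The limit.} In Section~\ref{sec:proof} we pass to the limit in the
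equation of the $\bar f_i$. Its nonlinear term is the integral of a product of two
strongly convergent functions against the weakly convergent weights.

\section{A delayed McKean system and propagation of independence}
\label{sec:independence}

Fix $N$ and write $t^-=\max\{t-\frac1N,0\}$. We consider the system
\begin{equation}\label{mckean}
\frac{d\bar X_i}{dt}=V_i(t,\bar X_i),\qquad \bar X_i(0)=X_i^0,\qquad
V_i(t,\cdot)=\sum_{j=1}^Nw_{ij}\,K*\bar f_j(t^-),
\end{equation}
where $\bar f_j(t)$ is the density of $\bar X_j(t)$. Because of the delay, it can be
solved on consecutive intervals of length $1/N$, on each of which the fields are
already known. All we need is the following standard estimate for linear transport,
proved in Appendix~\ref{app:transport}.

\begin{lem}\label{transport}
Let $v:[0,T]\times\R^d\to\R^d$ be such that $v$ and $\nabla_xv$ are continuous and
bounded by $B$, and $\divop v(t,\cdot)$ is $\ell(t)$-Lipschitz for a bounded
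measurable function $\ell$. Let $\dot Y=v(t,Y)$, where $Y(0)$ has a density $g^0$
with $\|g^0\|_*<\infty$. Then $Y(t)$ has a density $g(t,x)$ that is continuous in
$(t,x)$, and
\[
\|g(t)\|_*\le e^{(d+1)Bt}\,\|g^0\|_*\left(1+\int_0^t\ell(s)\,ds\right).
\]
\end{lem}

Set $A(t)=Me^{(d+1)Bt}$ and $R(t)=A(t)\,e^{dBtA(t)}$. Let $Z$ be the set of
continuous functions $g:[0,\infty)\times\R^d\to[0,\infty)$ such that, for all
$0\le s\le t$,
\begin{equation}\label{Z}
\begin{aligned}
&\int g(t,x)\,dx=1, &\qquad&\int|x|^2g(t,x)\,dx\le(M+Bt)^2,\\
&\|g(t)\|_*\le R(t), &&\|g(t)-g(s)\|_{L^\infty}\le dB\,R(t)\,(t-s).
\end{aligned}
\end{equation}
This set does not depend on $N$.

\begin{pro}[Uniform bounds]\label{bounds}
System \eqref{mckean} has a solution on $[0,\infty)$ in which each path $\bar X_i$ is
a deterministic function of $X_i^0$. Each $\bar f_i$ belongs to $Z$ and satisfies
\begin{equation}\label{weaki}
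\int_0^\infty\!\!\int_{\R^d}\bar f_i\,\big(\partial_t\varphi
+V_i\cdot\nabla_x\varphi\big)\,dx\,dt+\int_{\R^d}f_i^0\,\varphi(0,\cdot)\,dx=0
\end{equation}
for all $\varphi\in C_c^1([0,\infty)\times\R^d)$.
\end{pro}

\begin{proof}
Let $r(t)=\max_j\sup_{s\le t}\|\bar f_j(s)\|_*$. Suppose that the solution has been
built on $[0,k/N]$, with jointly continuous densities and $r(k/N)<\infty$; for $k=0$
this is the hypothesis on the data. Then $V_i$ is defined on $[0,(k+1)/N]$. By
Scheff\'e's lemma, $(t,x)\mapsto\bar f_j(t^-,x-\cdot)$ is continuous into $L^1$. As
$K$ and $\nabla K$ are bounded by $L$, it follows that $V_i$ and $\nabla_xV_i$ are
continuous and bounded by $B$. Moreover
\[
|\nabla\divop V_i(t,\cdot)|
=\Big|\sum_jw_{ij}\,(\divop K)*\nabla\bar f_j(t^-)\Big|\le dB\,r(t^-).
\]
We let $\bar X_i$ follow the flow of $V_i$ on $[0,(k+1)/N]$, and
Lemma~\ref{transport} completes the induction. The same lemma gives
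\[
r(t)\le A(T)\left(1+dB\int_0^tr(s)\,ds\right),\qquad t\le T,
\]
so that $r(T)\le R(T)$ for every $T$ by Gr\"onwall's lemma.

The moment bound follows from $|\bar X_i(t)|\le|X_i^0|+Bt$. Integrating
$\frac d{dt}\varphi(t,\bar X_i(t))$ in time and taking expectations gives
\eqref{weaki}. Hence
$\partial_t\bar f_i=-V_i\cdot\nabla\bar f_i-\bar f_i\divop V_i$ in distributions. The
right-hand side is bounded by $dB\,R(t)$ up to time $t$, which is the last condition
in \eqref{Z}.
\end{proof}

\begin{pro}[Propagation of independence]\label{coupling}
Let $\rho_N(t)=\frac1N\sum_i\bar f_i(t)$. For every $T>0$,
\[
\sup_{t\le T}\E\,W_1\big(\mu_N(t),\rho_N(t)\big)\to0\qquad\text{as }N\to\infty.
\]
\end{pro}

\begin{proof}
We compare both measures with $\bar\mu_N(t)=\frac1N\sum_i\delta_{\bar X_i(t)}$.

\step{Step 1: Coupling.} Let $D(t)=\max_i\E|X_i(t)-\bar X_i(t)|$, which is at most
$2Bt$. Subtracting \eqref{mckean} from \eqref{system} gives
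\[
\frac d{dt}(X_i-\bar X_i)
=\sum_jw_{ij}\Big[K\big(X_i(t)-X_j(t)\big)-K\big(\bar X_i(t)-\bar X_j(t^-)\big)\Big]
+\sum_jw_{ij}\,G_{ij},
\]
where
\[
G_{ij}=K\big(\bar X_i(t)-\bar X_j(t^-)\big)-\big(K*\bar f_j(t^-)\big)(\bar X_i(t)),
\qquad |G_{ij}|\le2L.
\]
Since $|\bar X_j(t)-\bar X_j(t^-)|\le B/N$, the norm of the first sum has expectation
at most $2BD(t)+B^2/N$. Conditionally on $X_i^0$, the $G_{ij}$ with $j\ne i$ are
independent and centered, and $G_{ii}$ is constant. Thus $\E[G_{ij}\cdot G_{ik}]=0$
whenever $j\neq k$, and
\[
\E\Big|\sum_jw_{ij}\,G_{ij}\Big|^2\le4L^2\sum_jw_{ij}^2\le4L^2C\varepsilon_N.
\]
Gr\"onwall's lemma now yields
\[
\E\,W_1\big(\mu_N(t),\bar\mu_N(t)\big)\le D(t)
\le t\,e^{2Bt}\left(\frac{B^2}N+2L\sqrt{C\varepsilon_N}\right),
\]
which tends to $0$ uniformly on $[0,T]$ by \eqref{small}.

\step{Step 2: Law of large numbers.} Fix $\eta>0$. By the Arzel\`a--Ascoli theorem,
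there are $\phi_1,\dots,\phi_m\in\mathcal L$ such that each $\phi\in\mathcal L$ is
within $\eta$ of some $\phi_k$ on the ball $|x|\le2/\eta$. Outside this ball,
$|\phi-\phi_k|\le2|x|\le\eta|x|^2$. Hence
\[
W_1(\bar\mu_N,\rho_N)\le\sum_{k=1}^m\left|\int\phi_k\,d(\bar\mu_N-\rho_N)\right|
+\eta\int(1+|x|^2)\,d(\bar\mu_N+\rho_N).
\]
For $t\le T$, each integral in the sum is the average of $N$ independent centered
variables of variance at most $(M+BT)^2$. Therefore
\[
\sup_{t\le T}\E\,W_1\big(\bar\mu_N(t),\rho_N(t)\big)
\le\frac{m\,(M+BT)}{\sqrt N}+2\eta\,\big(1+(M+BT)^2\big).
\]
We let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Compactness by sorting the agents}\label{sec:compactness}

\subsection{The space of histories}
We give $Z$ the topology of locally uniform convergence on $[0,\infty)\times\R^d$,
which is metrizable.

\begin{lem}\label{compact}
The space $Z$ is compact. If $g_n\to g$ in $Z$ then, for every $T>0$,
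\begin{equation}\label{tails}
\sup_{t\le T}\int(1+|x|)\,|g_n(t,x)-g(t,x)|\,dx\to0.
\end{equation}
\end{lem}

\begin{proof}
The elements of $Z$ are uniformly bounded and uniformly Lipschitz on each
$[0,T]\times\R^d$. By the Arzel\`a--Ascoli theorem, it is enough to show that if
$g_n\in Z$ and $g_n\to g$ locally uniformly, then \eqref{tails} holds and $g\in Z$.
The moment bound passes to $g$ by Fatou's lemma. For $a\ge1$, the region $|x|>a$
therefore contributes at most $4(M+BT)^2/a$ to the integral in \eqref{tails}. This
proves \eqref{tails}, and in particular $g(t)$ has mass $1$. The last condition in
\eqref{Z} is preserved by pointwise limits. Finally, $g(t)$ is Lipschitz and
$\nabla g_n(t)\to\nabla g(t)$ in distributions, so
$\|g(t)\|_*\le\liminf_n\|g_n(t)\|_*\le R(t)$.
\end{proof}

\subsection{The key sorting lemma}
We use two classical facts. By the Alexandroff--Hausdorff theorem, every nonempty
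compact metric space is a continuous image of the Cantor set
$\mathcal C\subset[0,1]$; see for instance \cite{Sch}. By Helly's selection theorem,
every sequence of nondecreasing functions from $[0,1]$ to $[0,1]$ has a subsequence
that converges at every point; see \cite[Chapter VIII]{Na}.

\begin{lem}\label{sorting}
For each $N$, let $z_1^N,\dots,z_N^N$ be points of a compact metric space $S$. There
are permutations $\sigma_N$ of $\{1,\dots,N\}$ and a subsequence of $N$ along which
the step functions
\[
z_N(\xi)=z^N_{\sigma_N(i)},\qquad\xi\in I_i^N,
\]
converge in $S$ at every $\xi\in[0,1]$.
\end{lem}

\begin{proof}
Let $\gamma:\mathcal C\to S$ be continuous and onto, and pick $s_i^N\in\mathcal C$
with $\gamma(s_i^N)=z_i^N$. Choose $\sigma_N$ so that
$s^N_{\sigma_N(1)}\le\dots\le s^N_{\sigma_N(N)}$. The function $s_N$ equal to
$s^N_{\sigma_N(i)}$ on $I_i^N$ is nondecreasing. So a subsequence converges
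everywhere to a function $s$, which takes its values in the closed set $\mathcal C$.
Along this subsequence, $z_N=\gamma\circ s_N\to\gamma\circ s$ everywhere.
\end{proof}

\subsection{The limit of the weights}
For a measure $u$ on $[0,1]^2$ and bounded Borel functions $\psi,\phi$ on $[0,1]$, we
write $u[\psi,\phi]=\iint\psi(\xi)\,\phi(\zeta)\,u(d\xi,d\zeta)$.

\begin{lem}\label{weakstrong}
Let $w_N$ be extended graphons of norm at most $C$. There are a subsequence and an
extended graphon $w$ of norm at most $C$ such that
\[
w_N[\psi_N,\phi_N]\to w[\psi,\phi]
\]
whenever $\psi_N,\phi_N$ are uniformly bounded Borel functions that converge
pointwise to $\psi,\phi$ along this subsequence.
\end{lem}

\begin{proof}
The measures $|w_N|$ have mass at most $C$. Along a subsequence, $w_N\to w$ and
$|w_N|\to\lambda$ weakly-$*$ as measures on $[0,1]^2$. Both marginals of $\lambda$
are at most $C$ times Lebesgue measure, and $|w|\le\lambda$ because
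$\lambda\pm w\ge0$. So $w$ is an extended graphon of norm at most $C$.

We may assume that $\psi_N$ and $\phi_N$ are bounded by $1$. For $u=w$ or $u=w_N$,
and Borel functions $a,b,a',b'$ bounded by $1$, the bounds on the two marginals give
\begin{equation}\label{lip}
\big|u[a,b]-u[a',b']\big|\le C\,\big(\|a-a'\|_{L^1}+\|b-b'\|_{L^1}\big).
\end{equation}
Given $\eta>0$, choose continuous $a',b'$ bounded by $1$ with
$\|\psi-a'\|_{L^1}+\|\phi-b'\|_{L^1}\le\eta$. Then $w_N[a',b']\to w[a',b']$. Since
$\psi_N\to\psi$ and $\phi_N\to\phi$ in $L^1$, two applications of \eqref{lip} give
$\limsup_N|w_N[\psi_N,\phi_N]-w[\psi,\phi]|\le2C\eta$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We now prove Theorem~\ref{main}.

\step{Step 1: Construction of $f$ and $w$.} By Proposition~\ref{bounds} and
Lemma~\ref{compact}, we may apply Lemma~\ref{sorting} to the points
$\bar f_1,\dots,\bar f_N$ of $Z$. We renumber the agents by $\sigma_N$, applying the
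permutation to both indices of $w_{ij}$ as well. This preserves \eqref{system},
\eqref{mckean} and all the hypotheses, and it changes neither $\mu_N$ nor $\rho_N$.
In the new numbering, define
\[
f_N(t,x,\xi)=\bar f_i(t,x)\quad\text{for }\xi\in I_i^N,\qquad
w_N(d\xi,d\zeta)=Nw_{ij}\,d\xi\,d\zeta\quad\text{on }I_i^N\times I_j^N.
\]
Along a subsequence, there is a function $f$ such that
\begin{equation}\label{strong}
f_N(\cdot,\cdot,\xi)\to f(\cdot,\cdot,\xi)\quad\text{in $Z$, for every }\xi\in[0,1].
\end{equation}
As a pointwise limit of Borel functions, $f$ is Borel. By \eqref{Z}, each
$f(t,\cdot,\xi)$ is a probability density with $\|f(t,\cdot,\xi)\|_*\le R(t)$. This
is the regularity claimed in the theorem.

The marginals of $|w_N|$ have densities $\sum_j|w_{ij}|$ on $I_i^N$ and
$\sum_i|w_{ij}|$ on $I_j^N$. By \eqref{sums}, the $w_N$ are extended graphons of norm
at most $C$. Lemma~\ref{weakstrong} provides $w$ and a further subsequence, along
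which all limits are now taken.

\step{Step 2: The equation.} Let
$\varphi\in C_c^1([0,\infty)\times\R^d\times[0,1])$ vanish for $t\ge T$. For
$\xi\in I_i^N$ we use $\varphi(\cdot,\cdot,\xi)$ in \eqref{weaki}, and then we
integrate over $\xi\in[0,1]$. This gives
\begin{equation}\label{weakN}
\int_0^\infty\!\!\int_{\R^d}\left(\int_0^1f_N\,\partial_t\varphi\,d\xi
+Q_N(t,x)\right)dx\,dt+\int_{\R^d}\int_0^1(f_N\varphi)(0,x,\xi)\,d\xi\,dx=0,
\end{equation}
where
\[
Q_N(t,x)=\iint(f_N\nabla_x\varphi)(t,x,\xi)\cdot(K*f_N)(t^-,x,\zeta)\;
w_N(d\xi,d\zeta).
\]
Fix $(t,x)$. The first factor in $Q_N$ is bounded by
$R(T)\|\nabla_x\varphi\|_{L^\infty}$, and by \eqref{strong} it converges to
$(f\nabla_x\varphi)(t,x,\xi)$ for every $\xi$. The second factor is bounded by $L$.
For $\zeta\in I_j^N$ it equals $\E\,K(x-\bar X_j(t^-))$, so replacing $t^-$ by $t$
changes it by at most $LB/N$. By \eqref{strong} and \eqref{tails}, for every $\zeta$,
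\[
\big|(K*f_N)(t^-,x,\zeta)-(K*f)(t,x,\zeta)\big|
\le\frac{LB}N+L\,\|f_N(t,\cdot,\zeta)-f(t,\cdot,\zeta)\|_{L^1}\to0.
\]
Lemma~\ref{weakstrong}, applied to each of the $d$ terms of the scalar product, gives
\[
Q_N(t,x)\to\iint(f\nabla_x\varphi)(t,x,\xi)\cdot(K*f)(t,x,\zeta)\,w(d\xi,d\zeta)
=\int_0^1f\,\mathcal V_f\cdot\nabla_x\varphi\,d\xi.
\]
All the integrands in \eqref{weakN} are uniformly bounded and vanish outside a fixed
compact set. Dominated convergence therefore turns \eqref{weakN} into \eqref{weak},
and $f$ is a weak solution of \eqref{vlasov}.

\step{Step 3: The empirical measures.} Let $\rho(t)=\int_0^1f(t,\cdot,\xi)\,d\xi$,
and note that $\rho_N(t)=\int_0^1f_N(t,\cdot,\xi)\,d\xi$. For any $T>0$ and any times
$t_N\in[0,T]$,
\[
W_1\big(\rho_N(t_N),\rho(t_N)\big)
\le\int_0^1\int_{\R^d}|x|\,|f_N-f|(t_N,x,\xi)\,dx\,d\xi.
\]
The inner integral is at most $2(M+BT)$, and it tends to $0$ for every $\xi$ by
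\eqref{strong} and \eqref{tails}. As the $t_N$ are arbitrary, dominated convergence
gives $\sup_{t\le T}W_1(\rho_N(t),\rho(t))\to0$. Together with
Proposition~\ref{coupling}, this proves Theorem~\ref{main}. \qed

\appendix

\section{Technical proof from Section~\ref{sec:independence}}\label{app:transport}

\begin{proof}[Proof of Lemma~\ref{transport}]
Let $\Phi_{s,t}(x)$ be the position at time $s$ of the trajectory of $v$ that passes
through $x$ at time $t$. For $s\le t$, this is a $C^1$ diffeomorphism of $\R^d$ with
$|\nabla\Phi_{s,t}|\le e^{Bt}$. By a change of variables and Liouville's formula,
$Y(t)$ has the density
\[
g(t,x)=g^0(\Phi_{0,t}(x))\,J(t,x),\qquad
J(t,x)=\det\nabla\Phi_{0,t}(x)
=\exp\left(-\int_0^t(\divop v)(s,\Phi_{s,t}(x))\,ds\right),
\]
which is continuous in $(t,x)$. We have $0<J\le e^{dBt}$, and $\log J(t,\cdot)$ is
Lipschitz with constant $e^{Bt}\int_0^t\ell$. Consider the operator
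$Ph=(h\circ\Phi_{0,t})\,J(t,\cdot)$. It is an isometry of $L^1$, and its norm on
$L^\infty$ is at most $e^{dBt}$. The function $g(t)=Pg^0$ is a product of two bounded
Lipschitz functions, and the chain rule gives, almost everywhere,
\[
|\nabla g(t)|\le e^{Bt}\left(P|\nabla g^0|+Pg^0\int_0^t\ell(s)\,ds\right).
\]
Adding the $L^1$ and $L^\infty$ norms of $g(t)$ and $\nabla g(t)$ yields the
estimate.
\end{proof}

\section{One limiting network for all kernels}

This appendix is not needed for Theorem~\ref{main}. The sorting in
Section~\ref{sec:proof} uses the dynamics, so the resulting $w$ may depend on $K$.
The theorem allows this, but the construction of \cite{JPS} uses only the weights and
the initial laws. The same feature can be obtained here.

\begin{pro}
Fix weights and initial data as in Theorem~\ref{main}. The subsequence, the extended
graphon $w$ and the initial datum $f(0,\cdot,\cdot)$ can be chosen to be the same for
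all $K\in W^{1,\infty}$.
\end{pro}

\begin{proof}
For an integer $L\geq1$, let $\mathcal K_L$ be the set of $L$-Lipschitz kernels
bounded by $L$, and let $Z_L$ be the corresponding space \eqref{Z}. By the
Arzel\`a--Ascoli theorem, $\mathcal K_L$ has a countable dense subset $\mathcal D_L$
for the distance $\delta(K,K')=\sup_x|K(x)-K'(x)|/(1+|x|)$. We indicate the kernel by
a superscript. Apply Lemma~\ref{sorting} to the points
$(\bar f_i^{K'})_{L\ge1,\,K'\in\mathcal D_L}$ of the compact metrizable space
$\prod_LZ_L^{\mathcal D_L}$, renumber the agents, and apply Lemma~\ref{weakstrong}.
This fixes the subsequence, $w$ and $f(0,\cdot,\cdot)$, and it gives \eqref{strong}
for all kernels in $\mathcal D_L$.

For $K,K'\in\mathcal K_L$, put
$\Delta(t)=\max_i\sup_{s\le t}\E|\bar X_i^K(s)-\bar X_i^{K'}(s)|$. From
$V_i^K(t,x)=\sum_jw_{ij}\,\E\,K(x-\bar X_j^K(t^-))$ we get
\[
|V_i^K(t,x)-V_i^{K'}(t,x')|
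\le C\,(1+|x|+M+Bt)\,\delta(K,K')+B\,|x-x'|+B\,\Delta(t).
\]
By Gr\"onwall's lemma, for all $N$ and $\xi$,
\[
W_1\big(f_N^K(t,\cdot,\xi),f_N^{K'}(t,\cdot,\xi)\big)\le\Delta(t)
\le Ct\,e^{2Bt}\,(1+2M+2Bt)\,\delta(K,K').
\]
Since $\mathcal D_L$ is dense, $f_N^K(t,\cdot,\xi)$ is a Cauchy sequence for $W_1$
for every $K\in\mathcal K_L$, $t$ and $\xi$. By \eqref{tails}, the sequence
$f_N^K(\cdot,\cdot,\xi)$ then has only one cluster point in the compact space $Z_L$.
So \eqref{strong} holds for $K$, and Steps 2 and 3 of Section~\ref{sec:proof} apply
with no further extraction.
\end{proof}

\end{document}
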